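\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NQ}{\mathcal{N}(Q)}
\newcommand{\UNQ}{\mathcal{UN}(Q)}
\newcommand{\DNQ}{\mathcal{DN}(Q)}
\newcommand{\UDNQ}{\mathcal{UDN}(Q)}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Proof of the Equivalence of Normality Notions for Zero Entropy Cantor Series Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normality in an integer base can be defined by counting blocks of digits or by uniform distribution modulo $1$. For Cantor series expansions these definitions differ in general. Farhangi and Mance proved that they agree, and agree with their uniform versions, when the bases are generated by an ergodic system of zero entropy and a function with integrable logarithm.

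We give a short proof of this theorem from the elementary properties of Shannon entropy. Each notion of normality gives a lower bound for one and the same entropy, and this bound forces the digits to be uniform given the bases. Ergodicity is not used.

The same method proves the conjecture of Farhangi and Mance that the equivalence holds for every deterministic dynamically generated basic sequence, and it recovers their Hot Spot Theorem. An example shows that the latter, unlike the equivalence, does require ergodicity.
\end{abstract}

\section{Introduction}

\subsection{Normal numbers}

Fix an integer $g\ge2$. A number $y\in[0,1)$ is \textbf{normal in base $g$} when, for every $\ell$, each string of $\ell$ digits has frequency $g^{-\ell}$ in its expansion. Wall \cite{Wall} translated this into a statement about an orbit.

\begin{theorem}[Wall]\label{Wall}
Normality of $y$ in base $g$ is equivalent to the uniform distribution of $(g^ny)_{n=1}^\infty$ modulo $1$.
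\end{theorem}

Cantor \cite{Cantor} allowed the base to change from one digit to the next. Let $Q=(q_n)_{n=1}^\infty$ be a \textbf{basic sequence}, that is, a sequence in $\mathbb{N}_{\ge2}$. For $y\in[0,1)$ put
\[
z_n=\{q_1\cdots q_{n-1}y\},\qquad y_n=\lfloor q_nz_n\rfloor,\qquad\text{so that}\qquad y=\sum_{n=1}^\infty\frac{y_n}{q_1\cdots q_n}.
\]
The statistics of the digits $y_n$ have been studied since the work of Erd\H{o}s and R\'enyi \cite{ER}.

For a block of bases $B=(b_1,\dots,b_\ell)\in\mathbb{N}_{\ge2}^\ell$, let $\Pi(B)=b_1\cdots b_\ell$. For a block of digits $D=(d_1,\dots,d_\ell)\in\mathbb{N}_0^\ell$, write $D<B$ if $d_i<b_i$ for all $i$, and in that case call $(D,B)$ a \textbf{pair} of length $\ell$. There are exactly $\Pi(B)$ blocks $D<B$. We say that $D$ \textbf{occurs at $j$} if $D=(y_j,\dots,y_{j+\ell-1})$, that $B$ occurs at $j$ if $B=(q_j,\dots,q_{j+\ell-1})$, and that $(D,B)$ occurs at $j$ if both do. For a Lebesgue random $y$, the expected numbers of occurrences up to $N$ are
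\[
Q_N(D,B)=\frac{\#\{j\le N: B\text{ occurs at }j\}}{\Pi(B)}\qquad\text{and}\qquad Q_N(D)=\sum_{B>D}Q_N(D,B).
\]
The number $y$ is \textbf{$Q$-normal} if every $D$ with $Q_N(D)\to\infty$ occurs at $(1+o(1))Q_N(D)$ positions $j\le N$. It is \textbf{$Q$-distribution normal} if $(z_n)$ is uniformly distributed in $[0,1)$. These sets of numbers are denoted by $\NQ$ and $\DNQ$. Theorem~\ref{Wall} says that they are equal for constant $Q$. They are also equal for periodic $Q$ \cite{AM}, but not for all $Q$ \cite{AlM}.

\subsection{Dynamically generated basic sequences}

The notions in this subsection are due to Farhangi and Mance \cite{FM}. Let $X$ be a Polish space, let $\mu$ be a probability measure of full support on its Borel $\sigma$-algebra $\mathscr{B}$, and let $T:X\to X$ be continuous and preserve $\mu$. Let $f:X\to\mathbb{N}_{\ge2}$ be continuous and generate the topology, which means that the clopen sets
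\[
E_B=\{t\in X: f(T^{i-1}t)=b_i\text{ for }1\le i\le\ell\}
\]
form a base. Let $x\in X$ be generic, so that $\frac1N\sum_{n\le N}F(T^nx)\to\int F\,d\mu$ for all bounded continuous $F$. The sequence $q_n=f(T^nx)$ is then called \textbf{dynamically generated}, with generating tuple $(X,\mathscr{B},\mu,T,f,x)$. We write
\[
L=\int_X\log f\,d\mu\qquad\text{and}\qquad H(f)=-\sum_{b\ge2}\mu(f=b)\log\mu(f=b).
\]

The number $y$ is \textbf{uniformly $Q$-normal} if every pair with $Q_N(D,B)\to\infty$ occurs at $(1+o(1))Q_N(D,B)$ positions $j\le N$. It is \textbf{uniformly $Q$-distribution normal} if
\[
\frac1N\sum_{n=1}^NF(T^nx,z_n)\longrightarrow\int F\,d(\mu\times m)
\]
for all bounded continuous $F$ on $X\times[0,1)$, where $m$ is Lebesgue measure.\footnote{The definitions in \cite{FM} are written with continuous integrable test functions. For generic points, restricting to bounded ones only weakens our hypothesis. Here boundedness has to be understood, since otherwise tall narrow spikes along a subsequence with $z_n\to1$ would exclude every $y$. See Remark~\ref{Index} for a harmless difference of indexing.} These sets are denoted by $\UNQ$ and $\UDNQ$.

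\subsection{Main Results}

Our main purpose is to give a short proof of the following theorem.

\begin{theorem}\label{Main}
Let $Q$ be generated by $(X,\mathscr{B},\mu,T,f,x)$. If $h_\mu(T)=0$ and $L<\infty$, then
\[
\NQ=\UNQ=\UDNQ=\DNQ.
\]
\end{theorem}

For ergodic $\mu$ this is the main theorem of Farhangi and Mance \cite[Theorem 1.6]{FM}, whose proof is the only earlier one known to us. The substance lies in the inclusions $\DNQ\subseteq\UNQ$ and $\NQ\subseteq\UNQ$. They obtain the first from McDiarmid's inequality and the Shannon--McMillan--Breiman theorem. They obtain the second from a Hot Spot Theorem, which rests on the first inclusion and a further large deviation argument.

We deduce both inclusions from Lemma~\ref{Key}, each by one displayed line. No concentration inequality, ergodic theorem or Hot Spot Theorem is needed, and no result of \cite{FM} is used. The whole proof consists of Sections~\ref{Properties} and~\ref{MainProof}.

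The remaining results are supplements. A truncation argument lets us replace $L<\infty$ by a weaker condition.

\begin{theorem}\label{General}
The conclusion of Theorem~\ref{Main} holds whenever $h_\mu(T)=0$ and $H(f)<\infty$.
\end{theorem}

These two conditions describe the dynamically generated sequences called deterministic in \cite{FM} (see Definition 4.6 and Lemma 4.7 there). Thus Theorem~\ref{General} proves \cite[Conjecture 8.2]{FM}.

Lemma~\ref{Key} also gives the Hot Spot Theorem \cite[Theorem 1.9]{FM}, which descends from criteria of Pyatetskii-Shapiro \cite{PS} and Bergelson and Vandehey \cite{BV}. We write $\overline d$ for upper density.

\begin{theorem}[Hot Spot]\label{HotSpot}
Let $Q$ be as in Theorem~\ref{Main}, let $y\in[0,1)$ and let $C\ge1$. For each $\sigma\in(0,1)$, let $A_\sigma\subseteq\mathbb{N}$ satisfy $\overline d(A_\sigma)\le1-\sigma$. Either of the following conditions implies $y\in\UNQ$.
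\begin{enumerate}[(i)]
\item For each $\sigma$, all sufficiently short intervals\footnote{Open intervals are used in \cite{FM}. With that wording terminating expansions must be excluded, as $y=0$ shows. For all other $y$ our proof applies to open intervals without change.} $[a,b)\subseteq[0,1)$ satisfy
\[
\overline d\{j\notin A_\sigma: z_j\in[a,b)\}\le C(b-a)^\sigma.
\]
\item The measure $\mu$ is ergodic and, for each $\sigma$, all sufficiently long blocks $D$ satisfy
\[
\overline d\{j\notin A_\sigma: D\text{ occurs at }j\}\le C\lim_{N\to\infty}\frac{Q_N(D)}{N}.
\]
\end{enumerate}
\end{theorem}

The principle that normality means maximal entropy is classical. The fact that a zero entropy process cannot correlate with independent digits goes back to Furstenberg \cite{Furstenberg} and underlies the Kamae--Weiss selection theorem \cite{Kamae}. For a fixed base, Bergelson and Downarowicz \cite{BD} study normality through the entropy of limit measures, and Kozachinskiy and Shen \cite{KS} derive the Pyatetskii-Shapiro criterion from incompressibility; see also \cite{Shen} for conditional normality. Closest to our argument is the proof of \cite[Theorem 4.10]{FM} on rational multiplication, credited there to a discussion with Downarowicz. It uses that $\mu\times m$ is the unique measure of maximal entropy over $\mu$ for the associated skew product. Lemma~\ref{Key} is a form of that fact for finite blocks, and we prove it directly. What we add is the observation that $Q$-normality and $Q$-distribution normality each supply the maximal entropy at once.

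\section{Examples and Counterexamples}

Our first example shows that Theorem~\ref{General} covers more sequences than Theorem~\ref{Main}.

\begin{example}
Let $X$ be the set of $2$-adic integers other than $0,-1,-2,\dots$, with Haar measure, the map $Tt=t+1$ and the point $x=1$. Put $f(t)=2^{2^i}$ when $t$ has $2$-adic valuation $i$. This value is taken on a set of measure $2^{-i-1}$, so $H(f)<\infty$ while $L=\infty$. Since $T$ is a group rotation, $h_\mu(T)=0$.
\end{example}

The next example disproves \cite[Conjecture 8.1]{FM}, which proposes that the Hot Spot Theorem holds for all deterministic dynamically generated sequences. It also explains why ergodicity could not have been removed from Theorem~\ref{Main} by that route.

\begin{example}\label{Counter}
There is a $Q\in\{2,3\}^{\mathbb{N}}$, generated by a non-ergodic system of zero entropy, and a $y\notin\NQ$ that satisfies the inequality in Theorem~\ref{HotSpot}(ii) with $C=2$ and $A_\sigma=\emptyset$.
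\end{example}

\begin{proof}
List the nonempty finite words over $\{2,3\}$ as $w_0=(2),w_1,w_2,\dots$, and let $\mu_i$ be the shift-invariant probability measure on the orbit of $w_iw_iw_i\cdots$. If $k\ge1$ has $2$-adic valuation $i$, let $u_k$ consist of the first $k$ letters of $w_iw_iw_i\cdots$. Put $Q=u_1u_2u_3\cdots$. The words $u_k$ made from $w_i$ fill a set of density $2^{-i-1}$, so $Q$ is generic for $\mu=\sum_i2^{-i-1}\mu_i$. This measure charges every cylinder, and it has zero entropy because it is carried by periodic points. Hence $Q$ is dynamically generated by the full shift with the measure $\mu$.

Let the digits $y_n\in\{0,1\}$ be those of a number normal in base $2$. Each $D\in\{0,1\}^\ell$ has frequency $2^{-\ell}$, while
\[
\lim_{N\to\infty}\frac{Q_N(D)}{N}\ge\frac{\mu(E_{(2,\dots,2)})}{2^\ell}\ge\frac12\cdot2^{-\ell}.
\]
No other block occurs, so the inequality holds. But the digit $2$ is absent although the base $3$ has positive frequency, so $y\notin\NQ$.
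\end{proof}

\section{Properties of Dynamically Generated Basic Sequences}\label{Properties}

Fix $Q$ generated by $(X,\mathscr{B},\mu,T,f,x)$, and fix $y\in[0,1)$. We begin by restating the definitions in terms of frequencies. Genericity of $x$, applied to $\mathbf{1}_{E_B}/\Pi(B)$ and to $\sum_{B>D}\mathbf{1}_{E_B}/\Pi(B)$, gives
\[
\frac{Q_N(D,B)}{N}\to P_{D,B}:=\frac{\mu(E_B)}{\Pi(B)}\qquad\text{and}\qquad\frac{Q_N(D)}{N}\to P_D:=\sum_{B>D}P_{D,B}.
\]
If one of these limits is zero, the open sets $E_B$ involved are empty, so both the expected and the actual count are identically zero. Therefore $y\in\UNQ$ exactly when every pair has frequency $P_{D,B}$, and $y\in\NQ$ exactly when every block $D$ has frequency $P_D$.

For a pair $(D,B)$, let $I_{D,B}=[s,s+1/\Pi(B))$, where $s=\sum_id_i/(b_1\cdots b_i)$. For fixed $B$ these intervals partition $[0,1)$, and
\begin{equation}\label{Rectangle}
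(D,B)\text{ occurs at }j\iff(T^jx,z_j)\in E_B\times I_{D,B}.
\end{equation}

Let $p_N(D,B)$ be the proportion of $j\le N$ at which $(D,B)$ occurs. A \textbf{limit law} of $y$ is a pointwise limit $p$ of a subsequence of $(p_N)$. There are countably many pairs, so every subsequence has a further subsequence that converges. Thus $y\in\UNQ$ if and only if every limit law equals $P=(P_{D,B})$.

Let $p$ be a limit law. Only finitely many $D$ satisfy $D<B$, so $\sum_{D<B}p(D,B)=\mu(E_B)$. Hence $p$ is a probability distribution on the pairs of each length $n$. Pointwise convergence of probability vectors to a probability vector is convergence in $\ell^1$. So, along the subsequence,
\begin{equation}\label{Sets}
p_N(S)\to p(S)\quad\text{for every set $S$ of pairs of length $n$.}
\end{equation}

Let $(\bD_n,\bB_n)$ be a random pair of length $n$ with law $p$. These pairs are \textbf{stationary}: any $\ell$ consecutive coordinates of $(\bD_n,\bB_n)$ have the law of $(\bD_\ell,\bB_\ell)$. This follows from \eqref{Sets}, since shifting the positions by less than $n$ changes a count by at most $n$. We also have
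\[
\Prob(\bB_n=B)=\mu(E_B)\qquad\text{and}\qquad\E\log\Pi(\bB_n)=nL.
\]
Finally, let $\bU_n$ be a block which, given $\bB_n=B$, is uniformly distributed over the blocks $D<B$. Then $(\bU_n,\bB_n)$ has law $P$, and $\bU_n$ has law $(P_D)$.

\begin{lemma}\label{Easy}
We have $\UNQ\subseteq\NQ$ and $\UNQ\subseteq\UDNQ\subseteq\DNQ$.
\end{lemma}

\begin{proof}
Let $y\in\UNQ$, so that $p_N\to P$. Applying \eqref{Sets} to the pairs with a given $D$ shows that $y\in\NQ$.

The rectangles $E_B\times I_{D,B}$ of each length partition $X\times[0,1)$, and each partition refines the previous one. Since the $E_B$ form a base and $m(I_{D,B})\le2^{-\ell}$, every open set $O$ is a countable disjoint union of rectangles. By \eqref{Rectangle}, the sequence $(T^jx,z_j)$ visits each rectangle with frequency $P_{D,B}$, which is its measure. So it visits $O$ with lower frequency at least $(\mu\times m)(O)$. By the portmanteau theorem \cite[Theorem 2.1]{Billingsley}, this inequality for all open sets is equivalent to weak convergence. Hence $y\in\UDNQ$.

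For the last inclusion, take test functions of the second coordinate alone.
\end{proof}

We write $H$ for Shannon entropy and use its basic properties \cite[Chapter 1]{Downarowicz}: the chain rule, subadditivity, the fact that conditioning does not increase entropy, and the fact that a variable with $r$ possible values has entropy at most $\log r$, with equality only if it is uniform.

\begin{lemma}\label{Bases}
If $L<\infty$, then $H(f)<\infty$. If $H(f)<\infty$ and $h_\mu(T)=0$, then $H(\bB_n)=o(n)$.
\end{lemma}

\begin{proof}
The inequality $\log t\le t$ at $t=1/(ab^2)$ gives $-a\log a\le2a\log b+b^{-2}$. Taking $a=\mu(f=b)$ and summing, we get $H(f)\le2L+1$.

For the second claim, replace each entry of $\bB_n$ by its minimum with $M$. The new block comes from a finite partition of $X$, so its entropy is $o(n)$. Hence $H(\bB_n)\le o(n)+n\big(H(f)-H(\min(f,M))\big)$, and the last difference tends to $0$ as $M\to\infty$.
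\end{proof}

\section{Equivalent notions of normality and Hot Spot Theorems}

\subsection{Proof of the main theorem}\label{MainProof}

\begin{lemma}\label{Key}
Suppose that $h_\mu(T)=0$ and $L<\infty$. If a limit law $p$ satisfies
\begin{equation}\label{Maximal}
\liminf_{n\to\infty}\frac1nH(\bD_n,\bB_n)\ge L,
\end{equation}
then $p=P$.
\end{lemma}

\begin{proof}
Fix $\ell$, and cut a pair of length $k\ell$ into $k$ pairs of length $\ell$. Use subadditivity, and condition each piece of digits on its own piece of bases only. By stationarity,
\[
H(\bD_{k\ell},\bB_{k\ell})=H(\bB_{k\ell})+H(\bD_{k\ell}\mid\bB_{k\ell})\le H(\bB_{k\ell})+kH(\bD_\ell\mid\bB_\ell).
\]
Divide by $k$ and let $k\to\infty$. By \eqref{Maximal} and Lemma~\ref{Bases},
\[
H(\bD_\ell\mid\bB_\ell)\ge\ell L=\E\log\Pi(\bB_\ell).
\]
Given $\bB_\ell=B$, the block $\bD_\ell$ has $\Pi(B)$ possible values, so $H(\bD_\ell\mid\bB_\ell=B)\le\log\Pi(B)$. As $L<\infty$, equality must hold for every $B$ with $\mu(E_B)>0$. So $\bD_\ell$ is uniform given $\bB_\ell$, which says that $p(D,B)=\mu(E_B)/\Pi(B)$.
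\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemmas~\ref{Easy} and~\ref{Key}, it is enough to verify \eqref{Maximal} for every limit law $p$ of a number $y\in\DNQ\cup\NQ$.

Let $y\in\DNQ$. An occurrence of $(D,B)$ at $j$ puts $z_j$ in the interval $I_{D,B}$, so $p(D,B)\le1/\Pi(B)$. Therefore
\begin{equation}\label{FromDN}
H(\bD_n,\bB_n)=\E\big[-\log p(\bD_n,\bB_n)\big]\ge\E\log\Pi(\bB_n)=nL.
\end{equation}

Let $y\in\NQ$. By \eqref{Sets}, the block $\bD_n$ has law $(P_D)$, which is the law of $\bU_n$. Therefore
\[
H(\bD_n,\bB_n)\ge H(\bD_n)=H(\bU_n)\ge H(\bU_n\mid\bB_n)=\E\log\Pi(\bB_n)=nL.\qedhere
\]
\end{proof}

\begin{remark}\label{Index}
In \cite{FM}, the set $\UDNQ$ is defined by the orbit of $(x,y)$ under $(t,z)\mapsto(Tt,\{f(t)z\})$. Read literally, this orbit is $(T^nx,\{rz_n\})_{n\ge1}$ with $r=f(x)$, so it tests $\{ry\}$ in place of $y$. Theorem~\ref{Main} holds under that reading too, because $y\in\DNQ$ if and only if $\{ry\}\in\DNQ$. Indeed, multiplication by $r$ preserves uniform distribution. Conversely, if $\{ry\}\in\DNQ$, then every limit law of $y$ satisfies $p(D,B)\le r/\Pi(B)$. This costs only $\log r$ in \eqref{FromDN}, so Lemma~\ref{Key} still applies. The same loss is harmless in the next proof.
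\end{remark}

\subsection{Removing the integrability assumption}

When $L=\infty$ we cannot subtract $H(\bD_n\mid\bB_n)$ from $\E\log\Pi(\bB_n)$, so we subtract before averaging. The last step below is the fact that the expectation of a sum of two random variables, when it is defined, depends only on their separate laws (see Simons \cite{Simons}). We include its short proof.

\begin{proof}[Proof of Theorem~\ref{General}]
Let $p$ be a limit law of $y\in\DNQ\cup\NQ$. By Lemma~\ref{Easy}, we need only show that $p=P$. For a probability vector $\pi$ on the blocks $D<B$, put $\Delta_B(\pi)=\log\Pi(B)-H(\pi)$. This function of $\pi$ is nonnegative and convex, and it vanishes only at the uniform vector. Let
\[
K_n=\E\,\Delta_{\bB_n}(\text{law of $\bD_n$ given $\bB_n$})\in[0,\infty].
\]
We must prove that $K_\ell=0$ for all $\ell$. Cut $(\bD_{k\ell},\bB_{k\ell})$ into pieces $(\bD^i,\bB^i)$ of length $\ell$. Subadditivity of entropy, followed by Jensen's inequality conditional on $\bB^i$, gives
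\[
K_{k\ell}\ge\sum_{i=1}^k\E\,\Delta_{\bB^i}(\text{law of $\bD^i$ given $\bB_{k\ell}$})\ge kK_\ell.
\]
By Lemma~\ref{Bases}, it is therefore enough to show that $K_n\le H(\bB_n)$ for all $n$.

Put $R=p(\bD_n,\bB_n)/P_{\bD_n,\bB_n}$. Since $\E[1/R]\le1$, the negative part of $\log R$ is integrable, and conditioning on $\bB_n$ gives $\E\log R=K_n$. Since $H(\bB_n)<\infty$, the variable
\[
W=\log\big(p(\bD_n,\bB_n)\Pi(\bB_n)\big)=\log R+\log\mu(E_{\bB_n})
\]
also has integrable negative part, and $\E W=K_n-H(\bB_n)$. If $y\in\DNQ$, then $p(D,B)\le1/\Pi(B)$ as before. So $W\le0$ and we are done.

Let $y\in\NQ$, so that $\bD_n$ and $\bU_n$ both have law $(P_D)$. Consider the nonnegative functions $u(B)=\log\Pi(B)$ and $v(D)=-\log P_D$, and put
\[
V=u(\bB_n)-v(\bD_n),\qquad V'=u(\bB_n)-v(\bU_n).
\]
From $p(D,B)\le P_D$ we get $W\le V$, so $V$ has integrable negative part. Also
\[
\E e^{V'}=\sum_B\sum_{D<B}\mu(E_B)P_D\le1,
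\]
so $V'$ has integrable positive part and $\E V'\le0$. Now replace $u$ and $v$ by $\min(u,M)$ and $\min(v,M)$. The resulting variables $V_M$ and $V'_M$ have equal expectations, by linearity. As $M\to\infty$, their positive and negative parts increase to those of $V$ and $V'$. Monotone convergence gives $\E W\le\E V=\E V'\le0$.
\end{proof}

\subsection{Hot Spot Theorems}

\begin{proof}[Proof of Theorem~\ref{HotSpot}]
Fix a limit law $p$ of $y$, and let $h$ be the left side of \eqref{Maximal}. By Lemma~\ref{Key}, we need only show that $h\ge L$.

Assume (i), and fix $\sigma$. After passing to a further subsequence, the occurrences of each pair at positions outside $A_\sigma$ have a limiting frequency $p'(D,B)\le p(D,B)$. The sum of $p-p'$ over the pairs of length $n$ is at most $1-\sigma$. Hence the event $G$ that $p(\bD_n,\bB_n)\le2p'(\bD_n,\bB_n)$ fails with probability at most $2(1-\sigma)$. For large $n$, the hypothesis and \eqref{Rectangle} give $p'(D,B)\le C\,\Pi(B)^{-\sigma}$ for all pairs of length $n$. So
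\[
H(\bD_n,\bB_n)\ge\sigma\,\E\big[\mathbf{1}_G\log\Pi(\bB_n)\big]-\log(2C).
\]
Truncating each of the $n$ summands of $\log\Pi(\bB_n)$ at a height $M$, we obtain
\[
h\ge\sigma\left(\int_X\min(\log f,M)\,d\mu-2(1-\sigma)M\right).
\]
Let $\sigma\to1$ and then $M\to\infty$.

Assume (ii), and fix $0<t<L$. The set $S_n=\{D:\Prob(\bD_n=D)>e^{-tn}\}$ has at most $e^{tn}$ elements. By the ergodic theorem, $\frac1n\log\Pi(\bB_n)\to L$ in probability, so
\[
\sum_{D\in S_n}P_D=\Prob(\bU_n\in S_n)\le\E\min\left(1,\frac{e^{tn}}{\Pi(\bB_n)}\right)\longrightarrow0.
\]
For each $\sigma$ and all large $n$, the hypothesis gives $\Prob(\bD_n\in S_n)\le1-\sigma+C\sum_{D\in S_n}P_D$. Hence $\Prob(\bD_n\in S_n)\to0$. Since
\[
H(\bD_n,\bB_n)\ge H(\bD_n)\ge tn\,\Prob(\bD_n\notin S_n),
\]
we get $h\ge t$. Let $t\to L$.
\end{proof}

\section{Questions}

The zero entropy assumption cannot be dropped from Theorem~\ref{Main}, by \cite[Examples 3.1 and 3.4]{FM}. We do not know whether the other assumption of Theorem~\ref{General} is needed.

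\begin{question}
Is there a dynamically generated $Q$ with $h_\mu(T)=0$ and $H(f)=\infty$ for which $\NQ\ne\DNQ$?
\end{question}

Example~\ref{Counter} exploits the fact that $\log f$ has different averages on different ergodic components. Our proof of Theorem~\ref{HotSpot}(ii) uses ergodicity only to rule this out.

\begin{question}
Suppose that $h_\mu(T)=0$ and $L<\infty$, and that the average of $\log f$ is not the same on almost all ergodic components. Must there be a $y\notin\NQ$ that satisfies the inequality in Theorem~\ref{HotSpot}(ii) for some $C$?
\end{question}

\end{document}
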